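# Distinguishing Dirac from Majorana cosmic neutrinos at unknown density: spin rotation in the Earth and capture on tritium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-relativistic relic neutrinos are captured on tritium twice as often if they are Majorana particles as if they are Dirac particles. A change in the local neutrino density can mimic this factor. We show that for a freely streaming background the degeneracy is exact, even if the target is polarized and the electron direction is measured. We then show that the Earth breaks it. Standard Model refraction rotates the spin of an upgoing neutrino by an angle of order one, independent of its speed. A Dirac background thereby acquires a net polarization of order $m_\nu w/T_\nu$, where $w$ is the speed of the neutrino wind, while a Majorana background stays unpolarized. We obtain both capture rates to all orders in $m_\nu$ and $w$, and prove that the Dirac polarization is nonzero at every site. For $m_\nu=50$ meV and a horizontal wind of 370 km/s, the capture asymmetry on polarized tritium is about 4% (inverted ordering) or 7% (normal ordering), against 0.12% for Majorana neutrinos. We also derive the first-order gravitational contribution, and find that the commonly used fixed-helicity approximation omits terms of leading order. The resulting test does not require the density to be known, but it does require several thousand events.

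## 1 Introduction

The cosmic neutrino background (CνB) is the only known population of neutrinos slow enough for their Dirac or Majorana character to change a weak cross section at leading order. Long, Lunardini and Sabancilar [1] made this quantitative for capture on tritium, $\nu+{}^3{\rm H}\to{}^3{\rm He}+e^-$. They found

$$\Gamma^{\rm M}=2\,\Gamma^{\rm D},\tag{1.1}$$

with $\Gamma^{\rm D}\simeq4.06\ {\rm yr}^{-1}$ for a 100 g target. Later work added finite velocities, spectral distortions and helicity flips [2–4].

Equation (1.1) identifies the nature of the neutrino only if the local density is supplied by theory. Clustering, decay and entropy injection all change that density [1], and these are among the effects that a direct detection is meant to test. A discriminator built from a ratio of measured rates would avoid the problem.

A polarized target provides such a ratio, but the literature gives conflicting predictions for it. Lisanti, Safdi and Tully [5] found that the mean spin vanishes for both kinds of neutrino, leaving a common asymmetry of about $10^{-3}$ (see also Akhmedov [6]). Long, Uwabo-Niibo and Yamaguchi [7] recently found a wind signal, in the electron direction, that is larger for Dirac neutrinos by a factor $m_\nu/T_\nu$. They take the helicity to be $-1/2$ in the laboratory. The same fixed-helicity approximation underlies the prediction of Tully and Zhang [8] that large-scale structure gives Dirac anisotropies of several per cent (see also [9]). Galactic magnetic fields can also act on Dirac spins, but only appreciably for a non-standard magnetic moment [10].

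None of these calculations includes the matter that half of the neutrinos cross on their way to the detector. Neutrino spin precession in matter is a known effect [11], analogous to the parity-violating rotation of neutron spins [12]. Studies of the CνB near the Earth have, however, concentrated on its density, which changes negligibly [13]. To our knowledge the effect on its polarization has not been considered. We find that it enters at leading order. It replaces Eq. (1.1) by a relation that no rescaling of the density can imitate, and the calculation also resolves the conflict between Refs. [5] and [7].

The paper is arranged as follows. Section 2 follows the neutrino spin to the detector and derives the capture rates. Section 3 gives numerical values and exposures. Section 4 adds gravity, and Sec. 5 considers non-standard physics. Section 6 summarizes. Supporting calculations are in Appendix A.

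## 2 Cosmic neutrino spins and their capture on tritium

In this section the neutrinos stream freely until they reach the Earth. We treat one mass eigenstate $\nu_j$ at a time and usually omit the index.

### 2.1 Spin composition in the laboratory

In the CνB rest frame, each populated spin state of momentum $q$ has occupation number $f_0(q)=(e^{q/T_\nu}+1)^{-1}$, with $T_\nu=0.168$ meV. We define

$$\mathcal N=\int_0^\infty dq\,q^2f_0=\tfrac32\zeta(3)T_\nu^3,\qquad n_0=\frac{\mathcal N}{2\pi^2}\simeq56\ {\rm cm}^{-3},$$

and write $\langle\cdots\rangle$ for the average with weight $q^2f_0/\mathcal N$. As explained in Ref. [1], the capturable Dirac states are left-helical in this frame. In the Majorana case both helicities are equally populated, so the spin density matrix is $f_0$ times the identity.

Let $\mathbf w$ be the velocity of the Earth relative to the CνB. In the laboratory the background has four-velocity $u^\mu=\gamma_w(1,-\mathbf w)$. A neutrino with $p^\mu=(E,p\,\hat{\mathbf n})$ has $q^2=(p\cdot u)^2-m^2$. In the Dirac case its spin four-vector is

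$$S^\mu=-\frac{(p\cdot u)\,p^\mu-m^2u^\mu}{m\,q}.\tag{2.1}$$

Indeed, this expression is covariant, and for $\mathbf w=0$ it reduces to the left-helical vector $-(p,E\hat{\mathbf n})/m$.

Components perpendicular to $\hat{\mathbf n}$ are unchanged by the boost to the neutrino rest frame. The unit spin vector therefore has a transverse part

$$\mathbf s_\perp=\mathbf S_\perp=-\gamma_w\frac mq\,\mathbf w_\perp,\qquad \mathbf w_\perp\equiv\mathbf w-(\mathbf w\cdot\hat{\mathbf n})\hat{\mathbf n}.\tag{2.2}$$

This part is large, since $mw/T_\nu=0.37$ for $m=50$ meV and $w=370$ km/s. Moreover, its direction is the same for all neutrinos arriving along $\hat{\mathbf n}$, whatever their speed.

### 2.2 Passage through the Earth

In unpolarized matter at rest, the left-chiral field of $\nu_j$ feels the potential

$$V_j=\sqrt2\,G_F\left(|U_{ej}|^2n_e-\tfrac12n_n\right),\tag{2.3}$$

where $n_e$ and $n_n$ are the electron and neutron densities. Transitions between mass eigenstates, reflection and the bending of rays are negligible (Appendix A.2). With $\boldsymbol\alpha=\gamma^5\boldsymbol\Sigma$, the Dirac Hamiltonian is

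$$H=\boldsymbol\alpha\cdot\mathbf p+\beta m+\tfrac12V(1-\gamma^5)=\gamma^5\left(\boldsymbol\Sigma\cdot\mathbf p-\tfrac12V\right)+\beta m+\tfrac12V.$$

It commutes with $\boldsymbol\Sigma\cdot\hat{\mathbf n}$, whose eigenvalues are $h=\pm1$. Squaring $H-V/2$ gives $(E-V/2)^2=m^2+(p-hV/2)^2$. At fixed energy the two wavenumbers are

$$p_h=\sqrt{(E-V/2)^2-m^2}+\tfrac12hV.\tag{2.4}$$

They differ by exactly $V$. Apart from a common phase, the spinor is multiplied by $\exp(i\theta\,\boldsymbol\sigma\cdot\hat{\mathbf n}/2)$, which conserves helicity and rotates the transverse spin:

$$\mathbf s_\perp\to\cos\theta\;\mathbf s_\perp-\sin\theta\;\hat{\mathbf n}\times\mathbf s_\perp,\qquad \theta(\hat{\mathbf n})=\int V\,dl.\tag{2.5}$$

The integral runs along the incoming ray. The angle does not depend on the neutrino's speed, so the thermal spread of momenta does not wash out the rotation. Across the Earth's diameter it is between 2 and 10 radians in magnitude, depending on $j$.

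For a Majorana field the vector current vanishes and the axial coupling doubles, so $\theta$ becomes $2\theta$. A density matrix proportional to the identity is unaffected by this rotation.

### 2.3 The capture rate

*(i) An arbitrary neutrino background.*
The squared amplitude depends on the neutrino momentum and spin only through $p^\mu-mS^\mu$ (Ref. [6] and Appendix A.1). We therefore define

$$J^\mu=\int\frac{d^3p}{(2\pi)^3E}\;f\,(p^\mu-mS^\mu),\tag{2.6}$$

where $f$ is the spin-summed occupation number of the capturable states and $S^\mu$ is their mean spin vector. For $N_{\rm T}$ tritons with polarization $\mathbf s_{\rm H}$, the cross section of Ref. [5] gives

$$\frac{d\Gamma_j}{d\Omega_e}=\frac{|U_{ej}|^2\bar\sigma N_{\rm T}}{4\pi}\Big[J^0\,(1+A\,\mathbf s_{\rm H}\cdot\mathbf v_e)+\mathbf J\cdot(B\,\mathbf s_{\rm H}+a_e\mathbf v_e)\Big].\tag{2.7}$$

Here $\bar\sigma=3.83\times10^{-45}\ {\rm cm}^2$, $B=0.99$, $A=-0.095$ and $a_e=-0.087$, and $\mathbf v_e$ is the electron velocity. We assume that the thermal width of the capture line is unresolved.

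*(ii) Capture without the Earth.*
In the CνB frame, isotropy gives $\mathbf J=0$. In that frame $p^0-mS^0=E(1+v)$ for a left-helical neutrino of speed $v$. Since $J^\mu$ is a four-vector, in the laboratory

$$J^\mu_{\rm D}=n_0\,(1+\langle v\rangle)\,u^\mu,\qquad J^\mu_{\rm M}=2n_0\,u^\mu.\tag{2.8}$$

The two currents are parallel. After a rescaling of the density, the Dirac and Majorana rates agree for every target polarization and electron direction, at all $m$ and $w$. This makes exact the leading-order finding of Ref. [5]. (The residual difference of order $wv$ in Ref. [6] disappears when the Jacobian $d^3p/d^3q$ is included in the average.)

*(iii) Capture at the surface of the Earth.*
The rotation (2.5) changes only $\mathbf S_\perp$, and so leaves $J^0$ alone. By Eq. (2.2) the change is

$$\Delta\mathbf S_\perp=\gamma_w\frac mq\big[(1-\cos\theta)\,\mathbf w_\perp+\sin\theta\;\hat{\mathbf n}\times\mathbf w\big].$$

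We insert this in Eq. (2.6), add Eq. (2.8), and integrate Eq. (2.7) over electron directions. With $\Gamma^0_j=\gamma_w|U_{ej}|^2\bar\sigma n_0N_{\rm T}$, the result is

$$\boxed{\begin{aligned}\Gamma^{\rm M}_j&=2\,\Gamma^0_j\,\big(1-B\,\mathbf s_{\rm H}\cdot\mathbf w\big),\\ \Gamma^{\rm D}_j&=\tfrac12\big(1+\langle v_j\rangle\big)\,\Gamma^{\rm M}_j-\Gamma^0_j\,B\,\mathbf s_{\rm H}\cdot\mathbf P_{\oplus,j},\end{aligned}}\tag{2.9}$$

where

$$\mathbf P_\oplus=\int\frac{d\Omega_{\hat n}}{4\pi}\,W(\hat{\mathbf n})\big[(1-\cos\theta)\,\mathbf w_\perp+\sin\theta\;\hat{\mathbf n}\times\mathbf w\big],\qquad W=\frac{m^2}{\mathcal N}\int_0^\infty dp\,\frac{p^2f_0(q)}{E\,q}.\tag{2.10}$$

Equations (2.9) and (2.10) are our main result. They hold to all orders in $m$ and $w$, for any density profile of the Earth. For non-relativistic neutrinos $\mathbf P_\oplus$ is the mean spin at the detector, and Eq. (1.1) is the special case $\mathbf s_{\rm H}=0$, $\langle v\rangle\to0$.

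The new term cannot average away. Projecting on $\mathbf w$ gives

$$\mathbf w\cdot\mathbf P_\oplus=\int\frac{d\Omega_{\hat n}}{4\pi}\,W\,(1-\cos\theta)\,|\mathbf w_\perp|^2.\tag{2.11}$$

The integrand is non-negative, and $\theta$ is continuous and not constant. Hence $\mathbf w\cdot\mathbf P_\oplus>0$ at every site, whenever $m$ and $w$ are nonzero.

To lowest order in $w$, the weight is the constant $W=m^2\langle1/(qE)\rangle$. For a spherical Earth, $\theta$ depends only on $\mu=\hat{\mathbf n}\cdot\hat{\mathbf z}$, where $\hat{\mathbf z}$ is the zenith, and it vanishes for $\mu<0$. The azimuthal averages of $\hat{\mathbf n}$ and $\hat{\mathbf n}\hat{\mathbf n}$ are $\mu\hat{\mathbf z}$ and $\mu^2\hat{\mathbf z}\hat{\mathbf z}+\tfrac12(1-\mu^2)(1-\hat{\mathbf z}\hat{\mathbf z})$. Splitting $\hat{\mathbf w}$ into its vertical and horizontal parts, we obtain

$$\mathbf P_\oplus\simeq\epsilon\,\big[\alpha_v\,\hat{\mathbf w}_v+\alpha_h\,\hat{\mathbf w}_h+\alpha_\times\,\hat{\mathbf z}\times\hat{\mathbf w}\big],\tag{2.12}$$

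$$\alpha_v=\tfrac12\!\int_0^1\! d\mu\,(1-\mu^2)(1-\cos\theta),\quad \alpha_h=\tfrac14\!\int_0^1\! d\mu\,(1+\mu^2)(1-\cos\theta),\quad \alpha_\times=\tfrac12\!\int_0^1\! d\mu\,\mu\sin\theta.\tag{2.13}$$

For $m\gg T_\nu$ the prefactor is

$$\epsilon=mw\,\langle1/q\rangle=\frac{\pi^2}{18\zeta(3)}\frac{mw}{T_\nu}=0.168\left(\frac{m}{50\ {\rm meV}}\right)\left(\frac{w}{370\ {\rm km/s}}\right).\tag{2.14}$$

The mechanism is now easy to describe. More neutrinos arrive from the upwind side, so their longitudinal spins add up to $+\tfrac23\epsilon\,\hat{\mathbf w}$. By Eq. (2.2), their transverse spins add up to $-\tfrac23\epsilon\,\hat{\mathbf w}$. In vacuum the two cancel, which is the null result of Ref. [5].

The fixed-helicity approximation keeps only the first contribution. It gives an electron dipole $\tfrac23\epsilon|a_e|v_e$, which is precisely the Dirac result in Eq. (2.21) of Ref. [7]. That dipole is therefore absent in vacuum. The Earth spoils the cancellation by rotating the transverse spins over half of the sky. A signal of order $mw/T_\nu$ does survive, but it has the size and direction given by Eq. (2.12).

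## 3 Detection prospects with a polarized target

We model the Earth as a mantle of density $4.45\ {\rm g/cm^3}$ and electron fraction $Y_e=0.495$, surrounding a core of radius $0.546R_\oplus$ with density $11.0\ {\rm g/cm^3}$ and $Y_e=0.466$. Then

$$\theta(\mu)=\phi_m\,\mu+(\phi_c-\phi_m)\sqrt{\max(\mu^2-\mu_c^2,\,0)},\qquad\mu_c=0.838,\tag{3.1}$$

where, in each layer,

$$\phi=2R_\oplus V_j=4.93\,\frac{\rho}{\rm g/cm^3}\Big[Y_e|U_{ej}|^2-\tfrac12(1-Y_e)\Big].$$

The integrals (2.13) are evaluated in Appendix A.3, with the results in Table 1.

**Table 1.** Rotation angles and polarization coefficients for the two-layer Earth.

| $j$ | $\lvert U_{ej}\rvert^2$ | $\phi_m$ | $\phi_c$ | $\alpha_v$ | $\alpha_h$ | $\alpha_\times$ |
|---|---|---|---|---|---|---|
| 1 | 0.68 | 1.84 | 2.70 | 0.10 | 0.21 | 0.21 |
| 2 | 0.30 | −2.28 | −6.90 | 0.15 | 0.27 | −0.12 |
| 3 | 0.02 | −5.32 | −13.97 | 0.36 | 0.42 | −0.03 |

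The observable is the asymmetry under reversal of the target polarization. For non-relativistic neutrinos,

$$\mathcal A\equiv\frac{\Gamma(-\mathbf s_{\rm H})-\Gamma(\mathbf s_{\rm H})}{\Gamma(-\mathbf s_{\rm H})+\Gamma(\mathbf s_{\rm H})}=\begin{cases}B\,\mathbf s_{\rm H}\cdot\mathbf w&\text{Majorana,}\\ B\,\mathbf s_{\rm H}\cdot(\mathbf w+\mathbf P_\oplus)&\text{Dirac.}\end{cases}\tag{3.2}$$

The neutrino density, the cross section and the target mass all cancel. For unresolved lines, $\mathbf P_\oplus$ is averaged with weights $|U_{ej}|^2$.

As a benchmark we take $w=370$ km/s along the CMB dipole. This direction lies $7^\circ$ from the celestial equator, so the wind is horizontal twice a day at most sites, and nearly horizontal at all times near the poles. For a horizontal wind, $|\mathbf P_\oplus|\simeq\epsilon\,(\alpha_h^2+\alpha_\times^2)^{1/2}$.

With $N$ events and no background, the statistical error on $\mathcal A$ is $1/\sqrt N$. Separating the two hypotheses at $3\sigma$ takes

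$$N_{3\sigma}\simeq\frac{9}{\big(B\,|\mathbf s_{\rm H}|\,|\mathbf P_\oplus|\big)^2}\tag{3.3}$$

events when the target is polarized along $\pm\mathbf P_\oplus$. Table 2 gives the values. For comparison, seeing the kinematic asymmetry $Bw=0.12\%$ takes $6\times10^6$ events and does not separate the hypotheses.

**Table 2.** Dirac polarization for a horizontal wind. The last two columns assume a fully polarized target, the unclustered Dirac rate, and capture lines resolved from beta decay.

| Ordering and line | $m$ (meV) | $\lvert\mathbf P_\oplus\rvert$ | $N_{3\sigma}$ | Exposure (kg yr) |
|---|---|---|---|---|
| Inverted, $\nu_1+\nu_2$ | 50 | 4.2% | $5\times10^3$ | $1.3\times10^2$ |
| Normal, $\nu_3$ | 50 | 7.1% | $2\times10^3$ | $2\times10^3$ |
| Normal, $\nu_2$ | 8.7 | 0.86% | $1\times10^5$ | $1\times10^4$ |

Since $mw/T_\nu=0.37$ is not very small, the expansion behind Table 2 needs a check. Appendix A.4 shows that for a horizontal wind, to all orders in $mw/T_\nu$,

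$$\hat{\mathbf w}\cdot\mathbf P_\oplus\ \ge\ \epsilon\,\alpha_h\;\frac{12}{\pi^2T_\nu^2}\int_{mw}^\infty dq\,\sqrt{q^2-m^2w^2}\;f_0(q).\tag{3.4}$$

At 50 meV the factor multiplying $\epsilon\alpha_h$ is 0.91. The component along the wind alone therefore exceeds 3.4% and 6.4% in the first two rows of the table.

## 4 Detection prospects with gravitational clustering

### 4.1 Majorana and Dirac neutrinos in an arbitrary potential

Gravity carries both spin states along the same trajectory and acts unitarily on the spin. The Majorana density matrix thus stays proportional to the identity, however strong the clustering. By Eq. (2.6), $\mathbf J/J^0$ is then just the bulk velocity of the neutrinos in the laboratory, which is of order $10^{-3}$ [14]. The Majorana prediction of a tiny asymmetry is therefore unaffected.

The spin of a non-relativistic Dirac neutrino keeps its direction while gravity bends its path, up to relative corrections of order $v^2$ [4, 15]. Write the redshifted primordial momentum of a neutrino arriving with laboratory momentum $\mathbf p$ as $\mathbf q=\mathbf p+\mathbf K(\mathbf p)$. Outside the Earth its occupation number is $f_0(q)$ and its spin is $-\hat{\mathbf q}$, so that $\mathbf s_\perp=-\mathbf K_\perp/q$. Applying Eq. (2.5) gives the mean spin at the detector,

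$$\mathbf P=\frac1n\int\frac{d^3p}{(2\pi)^3}\,\frac{f_0(q)}q\Big[-\mathbf q+(1-\cos\theta)\,\mathbf K_\perp+\sin\theta\;\hat{\mathbf n}\times\mathbf K\Big],\tag{4.1}$$

where $n$ is the local density. We call the first term $\mathbf P_{\rm g}$. It is the polarization in the absence of the Earth. The other two terms generalize $\mathbf P_\oplus$.

Equation (4.1) is non-perturbative in the Newtonian potential. Its only cosmological input is the map from $\mathbf p$ to $\mathbf q$, which backward-tracing calculations such as Ref. [14] already produce.

### 4.2 The polarization at first order

Let $a$ be the scale factor, $\Phi$ the potential, and $\tau=\int_t^{t_0}dt'/a^2$ the look-back superconformal time. To zeroth order the comoving trajectory is $\mathbf x=-\mathbf p\tau/m$. Integrating the force along it gives, to first order in $\Phi$ and $w$,

$$\mathbf K=m\mathbf w+m\int d\tau\,a^2\,(\nabla\Phi)(-\mathbf p\tau/m,\tau).\tag{4.2}$$

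This is a gradient, $\mathbf K=\nabla_{\mathbf p}\chi$, with

$$\chi=m\,\mathbf w\cdot\mathbf p-m^2\int\frac{d\tau}{\tau}\,a^2\big[\Phi(-\mathbf p\tau/m,\tau)-\Phi(0,\tau)\big],\qquad\chi(0)=0.$$

Its radial and transverse parts are therefore related. Define the usual momentum-dependent temperature anisotropy, in the laboratory frame, by $f=f_0\big(p/[1+\Theta_p(\hat{\mathbf n})]\big)$. Then $p\,\Theta_p=-\partial_p\chi$, and

$$\mathbf s_\perp=-\frac{\nabla_{\hat n}\chi}{p^2}=\frac1{p^2}\,\nabla_{\hat n}\int_0^pdp'\,p'\,\Theta_{p'}(\hat{\mathbf n}),\tag{4.3}$$

where $\nabla_{\hat n}$ is the gradient on the unit sphere. The spin is thus fixed by the same function $\Theta_p$ that Boltzmann codes compute.

We now introduce two maps of the sky,

$$\delta(\hat{\mathbf n})=-\frac1{\mathcal N}\int dp\,p^3f_0'\,\Theta_p,\qquad\psi(\hat{\mathbf n})=\frac{T_\nu}{\mathcal N}\int dp\,p\,\ln\!\big(1+e^{-p/T_\nu}\big)\,\Theta_p.\tag{4.4}$$

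The first is the number-density anisotropy. The second satisfies $\langle\mathbf s_\perp\rangle=\nabla_{\hat n}\psi$, as one sees by averaging Eq. (4.3) and exchanging the two momentum integrals. Using $\int d\Omega\,\nabla_{\hat n}\psi=2\int d\Omega\,\hat{\mathbf n}\,\psi$, we find

$$\mathbf P_{\rm g}=\int\frac{d\Omega}{4\pi}\,\hat{\mathbf n}\,(2\psi-\delta),\qquad \mathbf P_\oplus=-\int\frac{d\Omega}{4\pi}\big[(1-\cos\theta)\,\nabla_{\hat n}\psi+\sin\theta\;\hat{\mathbf n}\times\nabla_{\hat n}\psi\big].\tag{4.5}$$

This is the complete first-order Dirac polarization. The fixed-helicity approximation of Ref. [8] retains only the term in $\delta$, although the terms in $\psi$ are of the same order. For a pure wind, $\delta=2\psi=-2\epsilon\,\hat{\mathbf w}\cdot\hat{\mathbf n}$, so that $\mathbf P_{\rm g}=0$ and Eq. (2.12) is recovered.

One can also express $\mathbf P_{\rm g}$ through the mass distribution. Expanding the first term of Eq. (4.1) in $\mathbf K$ and integrating by parts gives

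$$\mathbf P_{\rm g}=\frac1{n_0}\int\frac{d^3p}{(2\pi)^3}\,f_0\,\hat{\mathbf n}\;\nabla_{\mathbf p}\cdot\mathbf K.$$

Poisson's equation turns Eq. (4.2) into $\nabla_{\mathbf p}\cdot\mathbf K=-4\pi G\int d\tau\,\tau\,a\,\delta\rho$, where $\delta\rho$ is the comoving density excess. Changing variables to $\mathbf r=-\mathbf p\tau/m$, we obtain

$$\mathbf P_{\rm g}=\left\langle\frac{Gm^2}{p^2}\int d^3r\;\frac{\hat{\mathbf r}}{r}\,\big[a\,\delta\rho\big]\big(\mathbf r,\tau=mr/p\big)\right\rangle.\tag{4.6}$$

Each mass element polarizes the Dirac background toward itself.

As an illustration, take a static isothermal halo at rest in the CνB frame, with circular speed $v_c$. Let $\vartheta$ be the angle from the direction of its center. The radial integral gives a direction-independent term plus $(\pi-\vartheta)\cot\vartheta$, and $\tfrac12\int_0^\pi(\pi-\vartheta)\cos^2\vartheta\,d\vartheta=\pi^2/8$. Hence

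$$|\mathbf P_{\rm g}|=\frac{\pi^2}8\,m^2v_c^2\,\langle p^{-2}\rangle=\frac{\pi^2\ln2}{12\,\zeta(3)}\left(\frac{mv_c}{T_\nu}\right)^2.\tag{4.7}$$

This first-order estimate is 2.5% for $m=50$ meV and $v_c=230$ km/s. The fixed-helicity approximation gives zero here, because a static potential leaves the local distribution isotropic.

Gravity and the Earth thus make comparable contributions at 50 meV. Gravity also weakens the wind: Ref. [14] finds that large-scale structure reduces the Sun's speed relative to the neutrinos to 321 km/s at 10 meV and 194 km/s at 50 meV. The bulk velocity weights momenta differently from $\psi$, so this is only an indication, but the 50 meV values of $|\mathbf P_\oplus|$ in Table 2 may be too high by a factor of about two.

### 4.3 Daily and annual modulation

The two contributions can be separated. The vector $\mathbf P_{\rm g}$ is fixed on the sky, whereas $\mathbf P_\oplus$ depends on the zenith. Comparing the same celestial component at two sites, or at two sidereal times, removes $\mathbf P_{\rm g}$.

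Part of the signal is also independent of the cosmic mass distribution. Equation (4.5) is linear in $\mathbf K$, so the Earth's orbital velocity of 30 km/s adds an annual term of the form (2.12). At 50 meV it has $\epsilon=0.014$, which corresponds to a polarization of up to 0.3% (inverted ordering) or 0.6% (normal ordering).

Finally, the Earth gives access to higher multipoles. A polarized target by itself responds only to the monopole and the dipole [5, 9]. In the vertical component of $\mathbf P_\oplus$, the $\sin\theta$ term of Eq. (4.5) is an azimuthal derivative and integrates to zero. In the other term, $\hat{\mathbf z}\cdot\nabla_{\hat n}\psi=(1-\mu^2)\,\partial_\mu\psi$. The azimuthal average of the multipole $\psi_\ell$ is $\psi_\ell(\hat{\mathbf z})P_\ell(\mu)$, where $P_\ell$ is a Legendre polynomial. Therefore

$$\hat{\mathbf z}\cdot\mathbf P_\oplus=-\sum_{\ell\ge1}\lambda_\ell\,\psi_\ell(\hat{\mathbf z}),\qquad\lambda_\ell=\tfrac12\int_0^1d\mu\,(1-\mu^2)(1-\cos\theta)\,P_\ell'(\mu).\tag{4.8}$$

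Since $P_2'=3\mu$, the coefficient $\lambda_2$ is strictly positive. The total rate on a vertically polarized target is thus sensitive to the quadrupole of a Dirac background.

## 5 Sensitivity to non-standard neutrino physics

*(i) Decay and thermal history.* Any effect that only rescales $f_0$ drops out of $\mathcal A$. An isotropic change of the spectrum enters Eq. (2.12) only through $\langle1/q\rangle$, and Eq. (2.11) remains positive.

*(ii) Lepton asymmetry.* A chemical potential $\xi T_\nu$ gives Majorana neutrinos a helicity excess. To first order in $\xi$, Eq. (2.10) then applies with $\theta\to2\theta$ and with $f_0\to\xi f_0(1-f_0)$ in $W$, at fixed $\mathcal N$. This multiplies $\epsilon$ by $12\,\xi\ln2/\pi^2$. The bracket in Eq. (2.10) has norm at most $2|\mathbf w_\perp|$, whose integral over a hemisphere with measure $d\Omega/4\pi$ is $\pi w/4$. At lowest order in $w$, therefore,

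$$|\mathbf P^{\rm M}_\oplus|\le\frac{3\ln2}{\pi}\,|\xi|\,\epsilon.\tag{5.1}$$

For the range $|\xi|\lesssim0.09$ quoted in Ref. [1], this is less than a quarter of the Dirac values in Table 2.

*(iii) Right-handed Dirac neutrinos.* A population of right-helical Dirac states with the same spectrum as the left-helical ones would erase the signal. It would also roughly double $N_{\rm eff}$, which is excluded. A large magnetic moment could alter the Dirac prediction, but would leave the Majorana one unchanged [10].

## 6 Discussion

We have extended the Dirac–Majorana relation of Ref. [1] by following the whole neutrino spin vector from decoupling to the detector. The main conclusions are these.

1. For free streaming in vacuum, the factor of two is exactly degenerate with the density [Eq. (2.8)]. The enhanced Dirac wind signal found at fixed laboratory helicity is cancelled by the transverse spin.

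2. Standard Model refraction in the Earth removes the degeneracy [Eqs. (2.9) and (2.10)]. For a freely streaming Dirac background the induced polarization is nonzero at every site [Eq. (2.11)]. In our 50 meV benchmark it is 4–7%, or about 35–60 times the Majorana asymmetry.

3. Gravity cannot polarize a Majorana background. For Dirac neutrinos its effect is given non-perturbatively by Eq. (4.1), and at first order by Eq. (4.5). An asymmetry of several per cent would therefore identify Dirac neutrinos whatever the local density, barring a large lepton asymmetry.

4. The Earth makes a polarized target sensitive to multipoles beyond the dipole [Eq. (4.8)].

Two limitations remain. The numbers in Table 2 assume free streaming and a two-layer Earth. A prediction for the actual sky requires evaluating Eq. (4.1) in a reconstruction of the local universe, which we have not done. Also, the smallest exposure in Table 2 is more than a thousand times one year of running with 100 g, and it assumes that the beta-decay background has been overcome. The measurement lies well beyond a first detection of the CνB.

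## Appendix A. Amplitude, propagation and angular integrals

### A.1 The capture amplitude

The neutrino enters the leptonic tensor through $(1-\gamma^5)\,u\bar u\,(1+\gamma^5)$, with $u\bar u=\tfrac12(\gamma\cdot p+m)(1+\gamma^5\,\gamma\cdot S)$. The terms that commute with $\gamma^5$ vanish between the two projectors, leaving

$$(1-\gamma^5)\,u\bar u\,(1+\gamma^5)=(1-\gamma^5)\;\gamma\cdot(p-mS).\tag{A.1}$$

The squared amplitude is thus linear in $p^\mu-mS^\mu$. Its coefficients are fixed by the massless left-handed limit, in which this vector equals $2p^\mu$ and the angular correlation is [5]

$$1+A\,\mathbf s_{\rm H}\cdot\mathbf v_e+\hat{\mathbf n}\cdot(B\,\mathbf s_{\rm H}+a_e\mathbf v_e).$$

This gives Eq. (2.7). For a helicity eigenstate and an unpolarized target it reduces to $\sigma v=|U_{ej}|^2\bar\sigma(1-hv)$, in agreement with Ref. [1].

### A.2 Validity of the ray approximation

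Inside the Earth $|V_j|\lesssim2\times10^{-13}$ eV. For $m=50$ meV and $p\gtrsim T_\nu$, the neglected effects have the following sizes.

- **Changes of mass eigenstate.** Off-diagonal potentials mix states of equal energy with amplitude of order $EV/\Delta m^2\lesssim10^{-9}$.
- **Refraction and reflection.** The refractive index differs from unity by less than $EV/p^2\lesssim10^{-6}$. Reflection matters only within $10^{-3}$ rad of grazing incidence (compare Ref. [13]). Elsewhere Fermat's principle gives the phase, to first order in $V$, as an integral along the straight ray.
- **Loss of coherence.** The background is an incoherent sum of plane waves, and Eq. (2.5) applies to each separately. The two helicities in Eq. (2.4) also have equal group velocities.
- **The Earth's rotation and gravity.** These give relative corrections of order $(0.5\ {\rm km\,s^{-1}})/v$ and $(11\ {\rm km\,s^{-1}}/v)^2$, both below $10^{-3}$.

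### A.3 The coefficients for a two-layer Earth

Define

$$C_0=\int_0^1d\mu\,(1-\cos\theta),\quad C_1=\int_0^1d\mu\,(1-\mu^2)(1-\cos\theta),\quad C_\times=\int_0^1d\mu\,\mu\sin\theta,$$

so that $\alpha_v=C_1/2$, $\alpha_h=C_0/2-C_1/4$ and $\alpha_\times=C_\times/2$. With $x=\phi_m\mu_c$, the rays that miss the core contribute

$$C_0^m=\mu_c\Big(1-\frac{\sin x}x\Big),\qquad C_\times^m=\mu_c^2\,\frac{\sin x-x\cos x}{x^2},$$

$$C_1^m=C_0^m-\mu_c^3\Big(\frac13-\frac{\sin x}x-\frac{2\cos x}{x^2}+\frac{2\sin x}{x^3}\Big).$$

For the remaining rays we substitute $y=(\mu^2-\mu_c^2)^{1/2}$, which makes the integrands smooth, and apply Simpson's rule with eight intervals on $0\le y\le0.546$. The mantle and core contributions are, in that order:

| $j$ | $C_0$ | $C_1$ | $C_\times$ |
|---|---|---|---|
| 1 | 0.296 + 0.229 | 0.174 + 0.033 | 0.282 + 0.132 |
| 2 | 0.424 + 0.264 | 0.252 + 0.045 | −0.304 + 0.072 |
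| 3 | 1.020 + 0.186 | 0.694 + 0.019 | −0.006 − 0.046 |

### A.4 Higher orders in the wind speed

For non-relativistic neutrinos, set $k=mw$, $c=\hat{\mathbf n}\cdot\hat{\mathbf w}$ and $b^2=k^2(1-c^2)$. Then $q^2=(p+kc)^2+b^2$, and

$$W(c)=\frac m{\mathcal N}\int_0^\infty dp\,p^2\,\frac{f_0(q)}q=\frac\epsilon w\left[1-\frac{24\ln2}{\pi^2}\frac k{T_\nu}\,c+\dots\right],\tag{A.2}$$

where the second term follows from $\int dp\,p^2(f_0/p)'=-2T_\nu\ln2$. At 50 meV this correction is $-0.62\,c$, so Eq. (2.10) should be used in full when the wind is far from horizontal.

For a horizontal wind, the reflection $c\to-c$ preserves $\mu$. Only the even part $W_e(c)=\tfrac12[W(c)+W(-c)]$ then contributes to the horizontal components of $\mathbf P_\oplus$, and the correction in Eq. (A.2) drops out of them. The two terms of $W_e$ combine into one integral over all real $p$. Shifting to $y=p+kc$ gives

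$$W_e=\frac m{\mathcal N}\int_0^\infty dy\,(y^2+k^2c^2)\,\frac{f_0(q)}q\ \ge\ \frac m{\mathcal N}\int_b^\infty dq\,\sqrt{q^2-b^2}\,f_0\ \ge\ \frac m{\mathcal N}\int_k^\infty dq\,\sqrt{q^2-k^2}\,f_0.\tag{A.3}$$

The last expression does not depend on $c$. Inserting it in Eq. (2.11), whose remaining angular integral is $w^2\alpha_h$, proves Eq. (3.4).

The standard high-temperature expansion of the last integral gives the factor in Eq. (3.4) as

$$1+\frac{3k^2}{\pi^2T_\nu^2}\Big[\ln\frac k{\pi T_\nu}+\gamma_E-\frac12\Big]+O\big(k^4/T_\nu^4\big),$$

where $\gamma_E$ is Euler's constant. This equals 0.915 at $k/T_\nu=0.367$.

## References

[1] A. J. Long, C. Lunardini and E. Sabancilar, JCAP 08 (2014) 038, arXiv:1405.7654.

[2] E. Roulet and F. Vissani, JCAP 10 (2018) 049, arXiv:1810.00505.

[3] K. Akita, S. Hurwitz and M. Yamaguchi, arXiv:2010.04454.

[4] G. Baym and J.-C. Peng, Phys. Rev. D 103 (2021) 123019, arXiv:2103.11209.

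[5] M. Lisanti, B. R. Safdi and C. G. Tully, Phys. Rev. D 90 (2014) 073006, arXiv:1407.0393.

[6] E. Akhmedov, JCAP 09 (2019) 031, arXiv:1905.10207.

[7] A. J. Long, M. Uwabo-Niibo and M. Yamaguchi, *Pathways and impediments towards a detection of the relic neutrino wind*, arXiv:2607.05221.

[8] C. G. Tully and G. Zhang, *Multi-messenger astrophysics with the cosmic neutrino background*, arXiv:2103.01274.

[9] A. Melchiorri, *What could we learn from the anisotropies of the cosmic neutrino background? A look into the far, far future*, arXiv:2612.06633.

[10] G. Baym and J.-C. Peng, Phys. Rev. Lett. 126 (2021) 191803, arXiv:2012.12421; K. K. Liao and G. R. Farrar, arXiv:2303.15562.

[11] J. Pantaleone, Phys. Rev. D 46 (1992) 510; A. Lobanov and A. Studenikin, Phys. Lett. B 515 (2001) 94; C. Giunti and A. Studenikin, Rev. Mod. Phys. 87 (2015) 531, arXiv:1403.6344. See also *Neutrino-neutrino and neutrino-matter helicity flip interactions*, arXiv:hep-ph/0107167.

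[12] F. C. Michel, Phys. Rev. 133 (1964) B329.

[13] A. Gruzinov and M. Mirbabayi, arXiv:2403.03152; S. Kalia, arXiv:2404.11664. These revisit A. Arvanitaki and S. Dimopoulos, arXiv:2212.00036.

[14] W. Elbers et al., *Where shadows lie: reconstruction of anisotropies in the neutrino sky*, arXiv:2307.03191.

[15] G. Duda, G. Gelmini and S. Nussinov, Phys. Rev. D 64 (2001) 122001, arXiv:hep-ph/0107027.
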